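\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ckO}{{\check{\mathcal{O}}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\tdBV}{\tilde{\mathrm d}_{\mathrm{BV}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
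\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{eg}{Example}

\begin{document}

\title[Metaplectic duality and highest weight modules]{On metaplectic Barbasch-Vogan duality and characters of highest weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbasch, Ma, Sun and Zhu proved that a primitive ideal of $\cU(\fsp_{2n}(\C))$ with half-integral infinitesimal character has a metaplectic special orbit, and that their duality map gives the orbits of the metaplectic special unipotent ideals. We prove both theorems within the elementary theory of highest weight modules. The proof rests on a formula that recovers the orbit of a primitive ideal by averaging the numerator of a character over parabolic subgroups of the Weyl group.
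\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}\label{sec:intro}

Every primitive ideal in the enveloping algebra of a complex semisimple Lie algebra determines a nilpotent orbit. Barbasch and Vogan \cite{BV82,BV85} showed that this orbit is special when the infinitesimal character is integral, and they computed it for the maximal ideals attached to nilpotent orbits of the dual Lie algebra. The counterparts for the metaplectic group are the main theorems of Barbasch, Ma, Sun and Zhu \cite{BMSZ}. They underlie the theory of special unipotent representations of that group; see \cite{Yu} for a recent application. The purpose of this article is to give a short and direct proof of these theorems.

\medskip

Let $\g=\fsp_{2n}(\C)$, with $n\geq 1$ (there is nothing to prove for $n=0$), and identify $\g^*$ with $\g$ by the trace form. A Young diagram of size $2n$ has type C (resp.\ type D) if each odd (resp.\ even) row length has even multiplicity. We identify a nilpotent orbit in $\g$ with the type C diagram of its Jordan blocks. The closure order is then the dominance order $\preccurlyeq$ \cite[Theorem 6.2.5]{CM}. For a diagram $\bd$, let $\bd^{\mathrm t}$ be its transpose, and let $\bd_{\mathrm C}$ and $\bd_{\mathrm D}$ be its collapses, that is, the largest diagrams of type C and D below it \cite[Lemma 6.3.3]{CM}.

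The Weyl group $W$ acts on $\C^n$ by signed permutations, and infinitesimal characters are the $W$-orbits in $\C^n$. The associated variety of a primitive ideal $I$ of $\cU(\g)$ is the closure of a single nilpotent orbit \cite{BB,J85}, which we call the orbit of $I$.

\begin{defn}
A type $\mathrm C$ diagram is metaplectic special if its transpose has type $\mathrm D$.
\end{defn}

\begin{introtheorem}[{\cite[Theorem A]{BMSZ}}]\label{thmA}
If the infinitesimal character of a primitive ideal of $\cU(\g)$ lies in $(\frac12+\Z)^n$, then its orbit is metaplectic special.
\end{introtheorem}

Let $\bd^{+-}$ be the diagram obtained from $\bd$ by lengthening the first row by one box and then shortening the last row by one box.

\begin{defn}
The metaplectic Barbasch-Vogan dual of a type $\mathrm C$ diagram $\ckO$ is
\[
\tdBV(\ckO):=\bigl(((\ckO^{\mathrm t})_{\mathrm D})^{+-}\bigr)_{\mathrm C}.
\]
\end{defn}

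To $\ckO$ one attaches the infinitesimal character $\chi_\ckO$ consisting of those $\lambda\in\C^n$ for which, as multisets,
\begin{equation}\label{eq:chi}
\{\pm\lambda_1,\dots,\pm\lambda_n\}=\bigsqcup_{a}\,\Bigl\{\tfrac{a-1}{2},\tfrac{a-3}{2},\dots,-\tfrac{a-1}{2}\Bigr\},
\end{equation}
where $a$ runs over the rows of $\ckO$. Let $I_\ckO$ be the unique maximal ideal of $\cU(\g)$ with this infinitesimal character.

\begin{introtheorem}[{\cite[Theorem B]{BMSZ}}]\label{thmB}
For every type $\mathrm C$ diagram $\ckO$ of size $2n$, the orbit of $I_\ckO$ is $\tdBV(\ckO)$.
\end{introtheorem}

\begin{remark}
As recorded in \cite{BMSZ}, both notions go back to work of M{\oe}glin, and $p$-adic analogues of Theorem \ref{thmA} are in \cite{Mo,JLS}. A duality map for more general covering groups is studied in \cite{GLLS}.
\end{remark}

Two proofs are given in \cite{BMSZ}. The first transfers the problem by theta lifting to an odd orthogonal Lie algebra, where the theorems of Barbasch and Vogan apply; it also needs Barbasch's unitarity theorem. The second passes to the integral Weyl group by Kazhdan-Lusztig theory, and then uses the theorems of Barbasch and Vogan, truncated induction and the Springer correspondence. Bai, Ma and Wang \cite{BMW} have since found an algorithm for the orbit of any primitive ideal in classical type, and Bai, Jiang and Luan \cite{BJL} have reproved it by means of Sommers duality. Both works start from Joseph's description of the orbit through special representations and the Springer correspondence.

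Our argument uses none of these tools. In particular it does not use the theorems of Barbasch and Vogan. Apart from the basic theory of nilpotent orbits and Verma modules, it needs only the general facts listed at the start of Section \ref{sec:review}. We now state the formula on which it is based.

For $\mu\in\C^n$ let $L(\mu)$ be the simple module of highest weight $\mu-\rho$, let $I_\mu$ be its annihilator, and let $\cO_\mu$ be the orbit of $I_\mu$. The numerator of $L(\mu)$ is the finite sum
\[
\nu_\mu:=D\cdot\ch L(\mu)=\sum_{\xi\in W\mu}a_\xi\, e^{\xi},
\qquad\text{where } D:=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2}).
\]
We regard $W$ as a group of permutations of $\{\pm1,\dots,\pm n\}$.

\begin{defn}
A $k$-frame is a sequence $P=(P_1,\dots,P_k)$ of disjoint, possibly empty, subsets of $\{\pm1,\dots,\pm n\}$ such that $P_{k+1-i}=-P_i$. Its size is the even number $|P|:=\sum_i|P_i|$. We let $W_P\subset W$ be the subgroup that preserves every $P_i$ and fixes all other points, and we put $\sigma_P:=\sum_{w\in W_P}w$.
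\end{defn}

For a diagram $\bd$ and $k\geq0$, let $R_k(\bd)$ be the number of boxes in the first $k$ rows, and let $E_k(\bd):=2\lfloor R_k(\bd)/2\rfloor$.

\begin{introtheorem}\label{thmC}
For all $\mu\in\C^n$ and $k\geq 1$,
\[
E_k(\cO_\mu)=\max\{\,|P| : P \text{ is a $k$-frame and } \sigma_P\nu_\mu\neq0\,\}.
\]
\end{introtheorem}

Theorem \ref{thmA} comes from one extra symmetry of $\nu_\mu$ at half-integral $\mu$. Theorem \ref{thmB} comes from estimating the maximum for two explicit choices of $\mu$. The coefficients $a_\xi$ never have to be computed.

\begin{remark}
Several ideas below are borrowed. The study of a primitive ideal through the lowest order term of a character is due to Joseph, King, and Barbasch and Vogan \cite{J80,Ki,BV82}. Lemma \ref{lem:twist} and its corollaries are known facts about $\tau$-invariants and Arkhipov's twisting functors (see \cite{Ja,AS}); we include proofs. Locating an orbit by comparison with Levi subalgebras is a theme of \cite{BV82}, and it underlies Binegar's computations with $\tau$-invariants \cite{Bi}. The symmetry used for Theorem \ref{thmA} reflects the type D integral Weyl group, which also drives the second proof in \cite{BMSZ}. The form of Theorem \ref{thmC} is modeled on Greene's theorem \cite{Gr}. We have not found this formula, or the counting argument that proves it, in the literature.
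\end{remark}

Section \ref{sec:review} collects what we need about highest weight modules. Section \ref{sec:sums} restates the two definitions in terms of the numbers $E_k$. Theorem \ref{thmC} is proved in Section \ref{sec:average}, and Theorems \ref{thmA} and \ref{thmB} in Section \ref{sec:proof}.

\section{Review of highest weight modules}\label{sec:review}

Write $\g=\fn^-\oplus\ft\oplus\fn$ and $\fb=\ft\oplus\fn$, with $\ft^*=\C^n$ and positive roots
\[
\Phi^+=\{e_i\pm e_j : i<j\}\cup\{2e_i\}.
\]
There are $n^2$ of them. The root lattice $Q$ consists of the integer vectors with even coordinate sum. We quote the following facts.
\begin{itemize}
\item[(F1)] Every primitive ideal is of the form $I_\mu$ \cite{Du}, and its associated variety is the closure of one orbit (\cite{BB,J85}; a direct proof is in \cite[Section 4]{Vo}).
\item[(F2)] The Gelfand-Kirillov dimension of $L(\mu)$ is $\frac12\dim\cO_\mu$ \cite[10.9]{Ja}.
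\item[(F3)] For a reductive Lie algebra, the Verma module of highest weight $\mu-\rho$ is simple if $\la\mu,\beta^\vee\ra\notin\Z_{>0}$ for every positive root $\beta$ \cite[Theorem 4.8]{Hu}.
\end{itemize}
We also recall that $a_\mu=1$, and that $a_\xi\neq0$ only if $\xi\in W\mu$ and $\mu-\xi\in\N\Phi^+$ \cite[Chapter 1]{Hu}. In particular the $\nu_\mu$ are linearly independent. The group $W$ acts on formal sums by $we^\xi=e^{w\xi}$.

\begin{lem}\label{lem:twist}
Let $\alpha$ be a simple root, $s=s_\alpha$ and $m=\la\mu,\alpha^\vee\ra$.
\begin{itemize}
\item[(a)] If $m\in\Z_{>0}$, then $s\nu_\mu=-\nu_\mu$.
\item[(b)] If $m\notin\Z_{>0}$, then $s\nu_\mu$ is a sum of numerators $\nu_\xi$ with $I_\xi\supset I_\mu$.
\item[(c)] If $m\notin\Z$, then $s\nu_\mu=\nu_{s\mu}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $v$ be a highest weight vector of $L=L(\mu)$, and let $y$ be a root vector for $-\alpha$. The vectors killed by a power of $y$ form a submodule of $L$, which contains $v$ exactly when $m\in\Z_{>0}$. In that case $L$ is locally finite for the $\mathfrak{sl}_2$ of $\alpha$, so $\ch L$ is $s$-invariant. Since $sD=-D$, this gives (a).

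Otherwise $y$ is injective on $L$. As $\operatorname{ad}y$ is locally nilpotent, we may form the Ore localization $L[y^{-1}]\supset L$. It is annihilated by $I_\mu$, because for $u\in I_\mu$ and $r\geq0$ we have $y^{r'}u\in I_\mu y^r$ for large $r'$. By the PBW theorem the weight multiplicities of $L$ are bounded along each $\alpha$-string, so those of $L[y^{-1}]$ are finite. They are constant along $\alpha$-strings, whence $D\cdot\ch L[y^{-1}]=0$.

Let $T$ be $L[y^{-1}]/L$ twisted by an inner automorphism representing $s$. Then $I_\mu T=0$, and
\[
D\cdot\ch T=-s\bigl(D\cdot(\ch L[y^{-1}]-\ch L)\bigr)=s\nu_\mu.
\]
The automorphism takes $\fn$ to $\C y\oplus\fu$, where $\fu$ is spanned by the root vectors of $\Phi^+\setminus\{\alpha\}$. On $L[y^{-1}]/L$ the element $y$ is locally nilpotent. So is $\fu$, because modulo $\Z\alpha$ the weights are those of $L$. Hence every nonzero subquotient of $T$ contains a highest weight vector, whose weight lies in the finite set $W\mu-\rho$. Thus $T$ has finite length, with composition factors $L(\xi)$ such that $I_\xi\supset I_\mu$ and $\xi\in s\mu+Q$. This gives (b).

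If $m\notin\Z$, then (b) also applies to each of these $\xi$. Since $s^2=1$, there can be only one composition factor. The class of $y^{-1}v$ is nonzero and is killed by $\C y\oplus\fu$. It is therefore a highest weight vector of $T$, of weight $s(\mu-\rho+\alpha)=s\mu-\rho$. So $T=L(s\mu)$.
\end{proof}

\begin{cor}\label{cor:stable}
For every $w\in W$, the element $w\nu_\mu$ is a linear combination of numerators $\nu_\xi$ with $I_\xi\supset I_\mu$.\qed
\end{cor}

Let $\Phi_\mu$ be the system of roots $\beta$ with $\la\mu,\beta^\vee\ra\in\Z$, with positive system $\Phi_\mu\cap\Phi^+$.

\begin{cor}\label{cor:tau}
If $\beta$ is a simple root of $\Phi_\mu$ and $\la\mu,\beta^\vee\ra>0$, then $s_\beta\nu_\mu=-\nu_\mu$.
\end{cor}

\begin{proof}
If $\beta$ is a simple root of $\g$, use Lemma \ref{lem:twist}(a). If not, choose a simple root $\alpha$ of $\g$ with $(\alpha,\beta)>0$. Distinct simple roots of $\Phi_\mu$ have nonpositive inner product, so $\alpha\notin\Phi_\mu$. Then $s_\alpha\beta$ is a simple root of $\Phi_{s_\alpha\mu}$ of smaller height. We conclude by induction and Lemma \ref{lem:twist}(c).
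\end{proof}

\begin{lem}\label{lem:levi}
Let $\fl$ be a standard Levi subalgebra with Weyl group $W_\fl$. If $\sum_{w\in W_\fl}w\nu_\mu\neq0$, then $\fl\cap\fn\subset\overline{\cO_\mu}$.
\end{lem}

\begin{proof}
No reflection in $W_\fl$ negates $\nu_\mu$. By Corollary \ref{cor:tau}, $\la\mu,\beta^\vee\ra\leq0$ for all simple roots $\beta$ of $\Phi_\mu$ that are roots of $\fl$. The same then holds for all positive roots of $\fl$ in $\Phi_\mu$. By (F3), $\cU(\fl)v$ is a Verma module for $\fl$, where $v$ is the highest weight vector of $L(\mu)$.

Let $\fu^-$ be the nilradical of the opposite parabolic subalgebra, and let $u\in I_\mu$ have degree $r$. Expand $u$ in a PBW basis ordered according to $\g=\fu^-\oplus(\fl\cap\fn^-)\oplus\fb$. This gives $uv\equiv u'v$ modulo $\fu^-L(\mu)$, where $u'\in\cU(\fl\cap\fn^-)$ has degree at most $r$. The degree $r$ symbol of $u'$ is the restriction of the symbol of $u$ to $\fl\cap\fn$. Comparing weights, $\cU(\fl)v\cap\fu^-L(\mu)=0$. Hence $u'v=0$, and so $u'=0$. Thus all symbols of elements of $I_\mu$ vanish on $\fl\cap\fn$.
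\end{proof}

\section{Metaplectic Barbasch-Vogan duality and partial sums}\label{sec:sums}

For any diagram $\bd=(d_1\geq d_2\geq\cdots)$ the sequence $R_k(\bd)$ is concave, meaning that $R_{k-1}+R_{k+1}\leq 2R_k$. By definition, $\bd\preccurlyeq\bd'$ if and only if $R_k(\bd)\leq R_k(\bd')$ for all $k$.

\begin{lem}\label{lem:sums}
Let $\bd$ be a type $\mathrm C$ diagram of size $2n$. Write $R_k=R_k(\bd)$ and $E_k=E_k(\bd)$.
\begin{itemize}
\item[(a)] If $R_k$ is odd, then $d_k=d_{k+1}$ is odd. Thus $R_{k-1}$ and $R_{k+1}$ are even, with mean $R_k$.
\item[(b)] If $(T_k)_{k\geq0}$ is concave and $E_k\leq T_k$ for all $k$, then $R_k\leq T_k$ for all $k$.
\item[(c)] The diagram $\bd$ is metaplectic special if and only if $R_k$ is even for all odd $k$.
\item[(d)] The orbit $\bd$ has dimension $2n^2-\sum_{k\geq1}(2n-E_k)$.
\end{itemize}
\end{lem}

\begin{proof}
The rows of any given length contain an even number of boxes in total. This gives (a), and (b) follows from (a).

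The multiplicity of $i$ in $\bd^{\mathrm t}$ is $d_i-d_{i+1}$. So $\bd$ is metaplectic special exactly when $R_1\equiv R_3\equiv R_5\equiv\cdots\pmod 2$. As $R_k=2n$ for large $k$, this is (c).

By \cite[Corollary 6.1.4]{CM} the dimension is $2n^2+n-\frac12\sum_i(2i-1)d_i-\frac12 o$, where $o$ is the number of odd rows. We have $\sum_i(2i-1)d_i=2n+2\sum_{k\geq1}(2n-R_k)$, and $\frac12o$ is the number of $k$ with $R_k$ odd. This gives (d).
\end{proof}

The number of boxes in the first $k$ columns of $\ckO$ is
\[
C_k(\ckO):=R_k(\ckO^{\mathrm t})=\sum_a\min(a,k),
\]
where $a$ runs over the rows of $\ckO$.

\begin{prop}\label{prop:dual}
Let $\ckO$ and $\cO$ be type $\mathrm C$ diagrams of size $2n$ such that
\begin{equation}\label{eq:goal}
C_k(\ckO)\leq E_k(\cO)\leq C_k(\ckO)+1\qquad\text{for all }k\geq1.
\end{equation}
Then $\cO=\tdBV(\ckO)$.
\end{prop}

\begin{proof}
Write $\bc=\ckO^{\mathrm t}$ and $C_k=C_k(\ckO)$. Since $R_k((\bc_{\mathrm D})^{+-})=\min(R_k(\bc_{\mathrm D})+1,2n)$ for $k\geq1$, the diagram $\tdBV(\ckO)$ is the largest type C diagram $\bd$ of size $2n$ with
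\begin{equation}\label{eq:largest}
R_k(\bd)\leq R_k(\bc_{\mathrm D})+1\qquad\text{for all }k.
\end{equation}
In particular $E_k(\tdBV(\ckO))$ is an even number not exceeding $C_k+1$. By \eqref{eq:goal} it is at most $E_k(\cO)$, hence at most $R_k(\cO)$. Lemma \ref{lem:sums}(b) gives $\tdBV(\ckO)\preccurlyeq\cO$.

It remains to check \eqref{eq:largest} for $\bd=\cO$. By \eqref{eq:goal} and Lemma \ref{lem:sums}(b), $R_k(\cO)\leq C_k+1$ for all $k$. As $\ckO$ has type C, we have $c_k\equiv c_{k+1}\pmod2$ for odd $k$. Call an odd $k$ bad if $c_k$ and $c_{k+1}$ are even and unequal (zero is allowed). Replace $(c_k,c_{k+1})$ by $(c_k-1,c_{k+1}+1)$ for each bad $k$. The result is a type D diagram $\bff\preccurlyeq\bc$, so $\bff\preccurlyeq\bc_{\mathrm D}$. Moreover $R_k(\bff)$ is $C_k-1$ for bad $k$, and $C_k$ otherwise.

So it suffices to exclude $R_k(\cO)=C_k+1$ for bad $k$. This equality would force $d_k\geq c_k>c_{k+1}\geq d_{k+1}$. But $C_k$ is even for bad $k$, so $R_k(\cO)$ would be odd, contrary to Lemma \ref{lem:sums}(a).
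\end{proof}

\begin{eg}
For $\ckO=[4,2,2,1,1]$ the numbers $C_k$ are $5,8,9,10$. Rounding up gives $6,8,10,10$, so $\tdBV(\ckO)=[6,2,2]$.
\end{eg}

\section{Averaging the numerator over parabolic subgroups}\label{sec:average}

This section proves Theorem \ref{thmC}. Note that $\sigma_{wP}=w\sigma_Pw^{-1}$ for $w\in W$.

\begin{lem}\label{lem:ineq}
If $P$ is a $k$-frame and $\sigma_P\nu_\mu\neq0$, then $|P|\leq E_k(\cO_\mu)$.
\end{lem}

\begin{proof}
For a suitable $w\in W$, the group $W_{wP}$ is the Weyl group of a standard Levi subalgebra $\fl$. Its factors are $\fgl_{|P_i|}$ for $i\leq k/2$, copies of $\fgl_1$, and, if $k$ is odd, $\fsp_{|P_{(k+1)/2}|}$. We have $\sigma_{wP}\,w\nu_\mu\neq0$. By Corollary \ref{cor:stable}, $\sigma_{wP}\nu_\xi\neq0$ for some $\xi$ with $I_\xi\supset I_\mu$. By Lemma \ref{lem:levi}, $\overline{\cO_\mu}\supset\overline{\cO_\xi}$ contains a principal nilpotent element of $\fl$. The Jordan blocks of this element include blocks of sizes $|P_1|,\dots,|P_k|$. Hence $R_k(\cO_\mu)\geq|P|$, and $|P|$ is even.
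\end{proof}

We pair $\nu=\sum a_\xi e^\xi$ with a function $f$ on $\C^n$ by $\la\nu,f\ra:=\sum a_\xi f(\xi)$. This pairing is $W$-invariant. Let $\gamma\in\N^n$, where $\N=\{0,1,2,\dots\}$. We say that $f$ has \emph{pattern} $\gamma$ if it is invariant under the permutations fixing $\gamma$, and is multiplied by $(-1)^{\gamma_i}$ when $x_i$ changes sign. The monomial $x^\gamma$ is an example. Put
\[
N_k(\gamma):=2\,\#\{i:\gamma_i<k\}.
\]

\begin{lem}\label{lem:pattern}
Suppose that $f$ has pattern $\gamma$ and $\la\nu_\mu,f\ra\neq0$. Then for each $k\geq 1$ there is a $k$-frame $P$ with $|P|=N_k(\gamma)$ and $\sigma_P\nu_\mu\neq0$. In particular $N_k(\gamma)\leq E_k(\cO_\mu)$.
\end{lem}

\begin{proof}
Let $A_t=\{i:\gamma_i=t\}$. Define a $k$-frame by $P_i=A_{k-2i}\cup A_{k-2i+1}$ for $1\leq i\leq k/2$, with middle set $A_0\cup(-A_0)$ if $k$ is odd. Its size is $N_k(\gamma)$.

The group $Z\subset W$ of sign changes acts on $f$ by a character. Let $\pi\in\C[Z]$ be the corresponding idempotent, and let $w\in W_P$. If $w$ preserves every set $A_t\cup(-A_t)$, then $wf=f$. Otherwise $w$ moves some index to one where $\gamma$ has the opposite parity. Then $Z$ acts on $wf$ by a different character, and $\pi wf=0$. Therefore $\pi\sigma_Pf$ is a positive multiple of $f$, and
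\[
\la\sigma_P\pi\nu_\mu,f\ra=\la\nu_\mu,\pi\sigma_Pf\ra\neq0.
\]
So $\sigma_Pz\nu_\mu\neq0$ for some $z\in Z$, and $z^{-1}P$ is the required frame. The last assertion follows from Lemma \ref{lem:ineq}.
\end{proof}

\begin{prop}\label{prop:monomial}
There is $\gamma\in\N^n$ with $\la\nu_\mu,x^\gamma\ra\neq0$ and $N_k(\gamma)=E_k(\cO_\mu)$ for all $k\geq0$.
\end{prop}

\begin{proof}
Put $d=\frac12\dim\cO_\mu$. Let $\rho^\vee\in\ft$ take the value $1$ on the simple roots. Let $L_j\subset L(\mu)$ be the sum of the weight spaces of weights $\mu-\rho-\beta$ with $\la\beta,\rho^\vee\ra=j$. For $t>0$,
\begin{equation}\label{eq:hilbert}
\sum_{j\geq0}\dim L_j\,e^{-jt}
=\frac{\sum_\xi a_\xi\,e^{t\la\xi-\mu,\rho^\vee\ra}}{\prod_{\alpha>0}\bigl(1-e^{-t\la\alpha,\rho^\vee\ra}\bigr)}.
\end{equation}
Roots have height less than $2n$, so $\bigoplus_{j\leq 2nr}L_j$ contains $\cU_r(\g)v$, where $\cU_r(\g)$ is the standard filtration. By (F2), $\dim\cU_r(\g)v$ is a polynomial of degree $d$ in $r$ for large $r$. Taking $r=\lfloor1/t\rfloor$, we see that \eqref{eq:hilbert} is at least a positive constant times $t^{-d}$ for small $t$.

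The denominator vanishes to order $n^2$ at $t=0$. So $\sum_\xi a_\xi e^{t\la\xi,\rho^\vee\ra}$ vanishes there to order at most $n^2-d$. Its Taylor coefficients are pairings of $\nu_\mu$ with polynomials of the corresponding degrees. Hence $\la\nu_\mu,x^\gamma\ra\neq0$ for some $\gamma$ with $\sum_i\gamma_i\leq n^2-d$. By Lemma \ref{lem:sums}(d),
\[
\sum_{k\geq1}\bigl(2n-N_k(\gamma)\bigr)=2\sum_i\gamma_i\leq 2n^2-\dim\cO_\mu=\sum_{k\geq1}\bigl(2n-E_k(\cO_\mu)\bigr).
\]
On the other hand, $N_k(\gamma)\leq E_k(\cO_\mu)$ for every $k$ by Lemma \ref{lem:pattern}. So equality holds for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Lemma \ref{lem:ineq} bounds the maximum by $E_k(\cO_\mu)$. Lemma \ref{lem:pattern}, applied to the monomial of Proposition \ref{prop:monomial}, shows that the bound is attained.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec:proof}

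\subsection{Proof of Theorem \ref{thmA}}
By (F1) the ideal is $I_\mu$ for some $\mu\in(\frac12+\Z)^n$. Write $R_k=R_k(\cO_\mu)$ and $E_k=E_k(\cO_\mu)$, and take $\gamma$ as in Proposition \ref{prop:monomial}. Define
\[
\varepsilon(x):=(-1)^{\sum_i(x_i-\frac12)}\qquad\text{for }x\in(\tfrac12+\Z)^n,
\]
and $\varepsilon=0$ elsewhere. This function is symmetric, and odd in each variable. It is a nonzero constant on $\mu+Q$, which contains the support of $\nu_\mu$. Hence $\la\nu_\mu,\varepsilon x^\gamma\ra\neq0$.

Now $\varepsilon x^\gamma$ has pattern $\gamma'$, where $\gamma'$ arises from $\gamma$ by interchanging the values $2j$ and $2j+1$ for all $j\geq0$. For odd $k$, Lemma \ref{lem:pattern} therefore gives
\[
E_k\geq N_k(\gamma')=N_{k-1}(\gamma)+\bigl(N_{k+1}(\gamma)-N_k(\gamma)\bigr)=E_{k-1}+E_{k+1}-E_k.
\]
If $R_k$ were odd, Lemma \ref{lem:sums}(a) would give $E_{k-1}+E_{k+1}=2R_k=2E_k+2$, a contradiction. So $R_k$ is even for all odd $k$, and $\cO_\mu$ is metaplectic special by Lemma \ref{lem:sums}(c).\qed

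\subsection{Proof of Theorem \ref{thmB}: the upper bound}
Let $\cO$ be the orbit of $I_\ckO$, and fix $k\geq1$. By Proposition \ref{prop:dual}, it suffices to prove the two inequalities in \eqref{eq:goal}. We start with $E_k(\cO)\leq C_k(\ckO)+1$.

Group the rows of $\ckO$ into pairs $(a,a')$ as follows. Pair each odd row with an equal row. Pair each even row of length at most $k$ with $a'=0$. Pair the even rows longer than $k$ among themselves, leaving over at most one row $a_0$. To a pair attach the string
\[
\bigl(\tfrac{a-1}{2},\tfrac{a-3}{2},\dots,-\tfrac{a'-1}{2}\bigr).
\]
Its length $b=(a+a')/2$ satisfies, in all three cases,
\begin{equation}\label{eq:pair}
2\min(b,k)=\min(a,k)+\min(a',k).
\end{equation}
Concatenate these strings, and if $a_0$ exists, put $(\frac{a_0-1}{2},\dots,\frac32,\frac12)$ at the end. This gives a weight $\mu\in\chi_\ckO$.

Let $P$ be a $k$-frame with $\sigma_P\nu_\mu\neq0$. Then no reflection in $W_P$ negates $\nu_\mu$. Note that if $p,q\in P_i$ and $p\neq\pm q$, then $W_P$ contains the reflection that exchanges $p$ with $q$ and $-p$ with $-q$.

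Let $B$ be the set of positions of the string of a pair. By Lemma \ref{lem:twist}(a), adjacent transpositions in $B$ negate $\nu_\mu$, and hence so do all transpositions in $B$. So each $P_i$ contains at most one element of $B$. Consequently $\bigcup_iP_i$ contains at most $2\min(|B|,k)$ elements of $B\cup(-B)$.

Let $B_0$ be the set of positions of the string of $a_0$. If $|B_0|\geq2$, then $e_{n-1}+e_n$ is a simple root of $\Phi_\mu$, because $2e_n\notin\Phi_\mu$. By Corollary \ref{cor:tau}, the Weyl group of type D on $B_0$ acts on $\nu_\mu$ by the sign character. So each $P_i$ contains at most one element of $B_0\cup(-B_0)$, except that the middle set may contain two opposite elements. Consequently $\bigcup_iP_i$ contains at most $k+1=\min(a_0,k)+1$ such elements.

Adding up and using \eqref{eq:pair}, we get $|P|\leq C_k(\ckO)+1$. Since $I_\mu\subset I_\ckO$, Theorem \ref{thmC} gives
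\[
E_k(\cO)\leq E_k(\cO_\mu)\leq C_k(\ckO)+1.
\]

\subsection{Proof of Theorem \ref{thmB}: the lower bound}
Let $\ckO'$ consist of the rows of $\ckO$ with the same parity as $k$, and let $\ckO''$ consist of the other rows. Both have type C, say of sizes $2n'$ and $2n''$. Let $\lambda'\in\chi_{\ckO'}$ and $\lambda''\in\chi_{\ckO''}$ have nonnegative, weakly decreasing coordinates, and put $\lambda=(\lambda',\lambda'')\in\chi_\ckO$. One of $\lambda'$, $\lambda''$ has its coordinates in $\Z$, and the other in $\frac12+\Z$.

\smallskip
\emph{Step 1: $I_\lambda=I_\ckO$.} This is standard, as $\lambda$ is dominant, but here is a proof. Write $I_\ckO=I_\mu$ with $w\mu=\lambda$. Then $e^\lambda$ occurs in $w\nu_\mu$. By Corollary \ref{cor:stable} it occurs in some $\nu_\xi$ with $I_\xi=I_\ckO$. Thus $\xi\in W\lambda$ and $\xi-\lambda\in\N\Phi^+$. So $\xi$ consists of a signed permutation of $\lambda'$ followed by one of $\lambda''$, and its partial sums are at least those of $\lambda$. This forces $\xi=\lambda$.

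\smallskip
\emph{Step 2: frames for the two parts.} Put $\lambda'_{-p}=-\lambda'_p$, and define a $k$-frame for $\fsp_{2n'}(\C)$ by the level sets
\[
P'_i=\{p:\lambda'_p=\tfrac{k+1}{2}-i\},\qquad 1\leq i\leq k.
\]
The group $W_{P'}$ fixes $\lambda'$, and $|P'|=C_k(\ckO')$ by \eqref{eq:chi}.

We claim that there is a $k$-frame $P''$ for $\fsp_{2n''}(\C)$ with
\begin{equation}\label{eq:second}
|P''|\geq C_k(\ckO'')\qquad\text{and}\qquad\sigma_{P''}\nu_{\lambda''}\neq0.
\end{equation}
If $n''=0$, take the empty frame and $\nu_{\lambda''}=1$. Otherwise, for $j=k\pm1$, the level sets of $\lambda''$ give in the same way a $j$-frame of size $C_j(\ckO'')$ whose group fixes $\lambda''$. The sum over this group does not kill $\nu_{\lambda''}$, since the coefficient of $e^{\lambda''}$ stays positive. By Lemma \ref{lem:ineq}, $R_j(\cO_{\lambda''})\geq C_j(\ckO'')$; for $j=0$ this is trivial. No row of $\ckO''$ has length $k$, so $C_k(\ckO'')$ is the mean of $C_{k-1}(\ckO'')$ and $C_{k+1}(\ckO'')$. By concavity,
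\[
R_k(\cO_{\lambda''})\geq C_k(\ckO'').
\]
If $k$ is even, the right side is even, because the rows of $\ckO''$ are odd and come in equal pairs. If $k$ is odd, then $\lambda''\in(\frac12+\Z)^{n''}$, and the left side is even by Theorem \ref{thmA} and Lemma \ref{lem:sums}(c). In both cases $E_k(\cO_{\lambda''})\geq C_k(\ckO'')$, and Theorem \ref{thmC} yields \eqref{eq:second}.

\smallskip
\emph{Step 3: merging the frames.} Place $P'$ on the first $n'$ coordinates and $P''$ on the last $n''$, and let $P_i=P'_i\cup P''_i$. This is a $k$-frame with $|P|\geq C_k(\ckO)$. We show that $\sigma_P\nu_\lambda\neq0$.

For $\nu=\sum a_\xi e^\xi$ put $[\nu]:=\sum_\eta a_{(\lambda',\eta)}e^\eta$. Consider the weight spaces of $L(\lambda)$ whose first $n'$ coordinates agree with those of the highest weight. They form the simple $\fsp_{2n''}(\C)$-module $L(\lambda'')$, because this module is generated by $v$ and any highest weight vector in it is one for $\g$. A sum of positive roots has its first $n'$ coordinates zero only if all its terms are roots of $\fsp_{2n''}(\C)$. Multiplying the character by $D=e^\rho\prod_{\alpha>0}(1-e^{-\alpha})$, we obtain $[\nu_\lambda]=\nu_{\lambda''}$.

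Now let $w\in W_P$. The support of $\nu_\lambda$ lies in $\lambda+\Z^n$, where the two groups of coordinates belong to different classes modulo $\Z$. So $[w\nu_\lambda]=0$ unless $w$ preserves $\{\pm1,\dots,\pm n'\}$, that is, unless $w=w'w''\in W_{P'}\times W_{P''}$. In that case $[w\nu_\lambda]=w''\nu_{\lambda''}$, because $w'$ fixes $\lambda'$. Hence
\[
[\sigma_P\nu_\lambda]=|W_{P'}|\,\sigma_{P''}\nu_{\lambda''}\neq0.
\]
By Step 1 and Lemma \ref{lem:ineq}, $E_k(\cO)=E_k(\cO_\lambda)\geq|P|\geq C_k(\ckO)$. Both inequalities in \eqref{eq:goal} now hold, and Theorem \ref{thmB} follows.\qed

\end{document}
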